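\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Higher normal Hilbert coefficients]{On the signs and values of higher normal Hilbert coefficients}
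\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every analytically unramified unmixed local ring of dimension $d\geq4$, the normal Hilbert coefficients $\ov e_4,\ldots,\ov e_d$ take every possible pattern of signs. Thus the non-negativity theorems for $\ov e_1,\ov e_2,\ov e_3$ have no continuation in any such ring. If the ring is regular, or Cohen--Macaulay with algebraically closed residue field, then every vector of integers occurs as $(e_4,\ldots,e_d)$ of a normal ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be an analytically unramified Noetherian local ring of dimension $d$, and let $I$ be an $\m$-primary ideal. By a theorem of Rees \cite{rees}, there are integers $\ov e_i(I)$, the \emph{normal Hilbert coefficients} of $I$, such that
$$\ell(R/\ov{I^n})=\sum_{i=0}^d(-1)^i\,\ov e_i(I)\binom{n+d-1-i}{d-i}\qquad(n\gg0).$$
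Here the bar on an ideal denotes integral closure. Using $I^n$ in place of $\ov{I^n}$, one obtains the ordinary Hilbert coefficients $e_i(I)$. The two agree when $I$ is \emph{normal}, that is, when all its powers are integrally closed.

To recall what is known about signs, suppose for the moment that $R$ is Cohen--Macaulay (CM for short). Northcott \cite{nor} and Narita \cite{nar} proved $e_1(I)\geq0$ and $e_2(I)\geq 0$. The later ordinary coefficients can be negative \cite{nar,kum,mn}, although they are all non-negative when the associated graded ring has depth at least $d-1$ \cite{mar}. The normal coefficients behave better. Without any condition on $I$, one has
\begin{equation}\label{known}
\ov e_1(I)\geq0,\qquad \ov e_2(I)\geq0,\qquad \ov e_3(I)\geq0,
\end{equation}
the last inequality being a theorem of Itoh \cite{itoh}. Goto, Hong and Mandal \cite{ghm} extended the first inequality to unmixed rings, settling a conjecture of Vasconcelos. Masuti and Verma \cite{mv} extended (\ref{known}) to pairs of ideals. See \cite{mmv} for a survey. These results stop at the third coefficient, and leave the following problem.

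\medskip
\noindent
{\bf Question.} Is $\ov e_i(I)\geq0$ for $4\leq i\leq d$, at least when $R$ is regular or $I$ is normal? If not, which restrictions do these coefficients satisfy?
\medskip

We have not found an answer in the literature, even for $\ov e_4$. We answer the first part negatively in every unmixed ring. For the second part, we show that there are no restrictions at all when the residue field is algebraically closed or the ring is regular. It is convenient to allow indices larger than $d$.

\begin{defn}
Define $\ov h_I(t)\in\ZZ[t]$ and the integers $\ov e_i(I)$, for all $i\geq0$, by
$$\sum_{n\geq0}\ell(R/\ov{I^{n+1}})\,t^n=\frac{\ov h_I(t)}{(1-t)^{d+1}},\qquad \ov h_I(t)=\sum_{i\geq0}\ov e_i(I)(t-1)^i.$$
For $i\leq d$ these are the coefficients above. The \emph{normal tail} of $I$ is
$$\ov Q_I(t):=\sum_{i\geq4}\ov e_i(I)(t-1)^{i-4},$$
the quotient of $\ov h_I$ on division by $(t-1)^4$. The polynomial $h_I$ and the \emph{tail} $Q_I$ are defined in the same way from the ordinary powers.
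\end{defn}

Recall that a local ring is analytically unramified and unmixed if and only if its completion is reduced and equidimensional.

\begin{thm}\label{main}
Let $(R,\m)$ be an analytically unramified unmixed local ring of dimension $d\geq3$. There are an integer $\rho\geq1$ and a polynomial $B\in\ZZ[t]$ with the following property. For every $Q\in\ZZ[t]$, there is an $\m$-primary ideal $I$ such that
$$\ov Q_I=B+\rho\,Q.$$
Moreover, these can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] If $R/\m$ is algebraically closed, or if $R$ is regular, then $\rho=1$.
\item[(ii)] If $R$ is CM, then $B=0$ and $I$ is normal.
\end{enumerate}
\end{thm}

There is no assumption on the characteristic. Neither $\rho$ nor $B$ can be omitted in general (Example \ref{parity}).

\begin{cor}\label{signs}
Let $R$ be as in Theorem \ref{main}, with $d\geq4$.
\begin{enumerate}
\item[(i)] For any signs $\epsilon_4,\ldots,\epsilon_d\in\{\pm1\}$ and any $N>0$, there is an $\m$-primary ideal $I$ with $\epsilon_i\,\ov e_i(I)>N$ for $4\leq i\leq d$.
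\item[(ii)] If $R/\m$ is algebraically closed or $R$ is regular, then every element of $\ZZ^{d-3}$ equals $(\ov e_4(I),\ldots,\ov e_d(I))$ for some $\m$-primary ideal $I$.
\end{enumerate}
In both statements $I$ can be chosen normal if $R$ is CM.
\end{cor}

\begin{rem}
For two ideals in a CM ring, \cite{mv} proves that the mixed normal coefficients $\ov e_{(i,j)}(I,J)$ are non-negative for $i+j\geq d-3$. Vandermonde's identity gives $\ov e_{(i,j)}(I,I)=\ov e_{d-i-j}(I)$. Hence, by Corollary \ref{signs}, that range cannot be enlarged in any analytically unramified CM local ring.
\end{rem}

The first case of our construction is the following.

\begin{ex}\label{small}
Let $R=\CC[x,y,z,w]_{(x,y,z,w)}$ and $\n=(x,y,z)$. The ideal
$$I=(w)+(x^4-z^4)\n^2+(y^5-z^5)\n+\n^7$$
is normal, and $(e_0,e_1,e_2,e_3,e_4)=(236,180,20,0,-1)$.
\end{ex}

The proof builds on two earlier constructions. One is the three-dimensional example of Cutkosky \cite{cut}, together with its explicit counterpart due to Huckaba and Huneke \cite{hh}. The other is the passage from a normal ideal $I$ to the normal ideal $(I,w)$ in one more variable, as in Ishii and Yoshida \cite[Lemma 3.3]{iy}. We need a version of the latter in which the variables are replaced by parameters of a possibly singular ring.

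In Section 2 we reduce Theorem \ref{main} to regular local rings of dimension three. In Section 3 we treat these rings and verify Example \ref{small}.

\section{Reduction to regular rings of dimension three}

In this section we deduce Theorem \ref{main} from the following special case, which is proved in Section 3.

\begin{prop}\label{three}
Let $(S,\n)$ be a regular local ring of dimension three. Every $Q\in\ZZ[t]$ is the tail of a normal $\n$-primary ideal of $S$.
\end{prop}

We use four standard results. All rings are Noetherian.
\begin{enumerate}
\item[(F1)] If $c$ is a nonzerodivisor and $cb^k\in\fa^k$ for all $k\geq1$, then $b\in\ov\fa$ \cite[Corollary 6.8.12]{sh}.
\item[(F2)] For an ideal $\fa$ of an analytically unramified local ring, $\bigoplus_n\ov{\fa^n}$ is a finite module over the Rees algebra $\R(\fa)=\bigoplus_n\fa^n$ \cite{rees}. In particular, $\ov{\fa^n}\subset\fa^{n-c}$ for some $c$ and all $n\geq c$, and $\ov{\fa^N}$ is normal for some $N\geq1$.
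\item[(F3)] In a complete equidimensional local ring, if $\fa$ has height $r$ and is generated by $r$ elements, then $\ov{\fa^n}$ has no embedded primes (Ratliff; see \cite[Theorem 5.4.1]{sh}).
\item[(F4)] Given finitely many non-maximal primes of a local ring, there is an element $z$ of the maximal ideal which lies in none of them, and such that $z\notin\p^{(2)}$ for every non-maximal prime $\p$ (\cite[Satz 2.1]{fle}, \cite{tri}).
\end{enumerate}

In dimension three the tail has a simple meaning. If $P_I$ denotes the Hilbert--Samuel polynomial of $I$, then the definition gives
\begin{equation}\label{defect}
Q_I(t)=\sum_{n\geq1}\bigl(\ell(R/I^n)-P_I(n)\bigr)t^{n-1}\qquad(d=3).
\end{equation}
Our first lemma carries tails from points of a blowup down to the base, and adds them.

\begin{lem}\label{down}
Let $(A,\m)$ be a local ring of dimension three, $K$ a normal $\m$-primary ideal, and $X=\proj\R(K)$. Let $P_1,\ldots,P_s$ be distinct closed points of $X$ with $\dim\oo_{X,P_\nu}=3$. For each $\nu$, let $\fb_\nu\subset\oo_{X,P_\nu}$ be a normal ideal primary to the maximal ideal, and put $\rho_\nu=[\kappa(P_\nu):A/\m]$. Then there is an $\m$-primary ideal $J$ such that, for all $M\gg0$, the ideal $JK^M$ is normal and
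$$Q_{JK^M}=\sum_{\nu=1}^s\rho_\nu\,Q_{\fb_\nu}.$$
\end{lem}

\begin{proof}
Let $\J\subset\oo_X$ be the ideal sheaf with stalk $\fb_\nu$ at $P_\nu$, and equal to $\oo_X$ elsewhere. Fix $c\geq1$ so large that
$$J:=\{a\in K^c\mid a\oo_X\subset\J K^c\oo_X\}$$
satisfies $J\oo_X=\J K^c\oo_X$. As $\J$ contains a power of $K\oo_X$, the ideal $J$ is $\m$-primary.

The ring $\bigoplus_{a,b\geq0}J^aK^b$, graded by $b$, is a standard graded algebra over the Noetherian ring $\R(J)$. Its local cohomology modules with respect to the irrelevant ideal therefore vanish in all degrees $b\geq b_0$, for some $b_0$. This irrelevant ideal is generated by that of $\R(K)$. Decomposing according to $a$, we obtain
\begin{equation}\label{uniform}
H^0(X,J^aK^b\oo_X)=J^aK^b,\quad H^1(X,J^aK^b\oo_X)=0\qquad(a\geq0,\ b\geq b_0).
\end{equation}

Let $M\geq b_0$, $I=JK^M$ and $e=c+M$. Then $I^n\oo_X=\J^nK^{en}\oo_X$, and (\ref{uniform}) gives, for every $n\geq1$, an exact sequence
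\begin{equation}\label{seq}
0\to I^n\to K^{en}\to\bigoplus_\nu K^{en}\oo_{X,P_\nu}/\fb_\nu^nK^{en}\oo_{X,P_\nu}\to0.
\end{equation}
Suppose $a\in\ov{I^n}$. Then $a\in K^{en}$, since $K$ is normal. At $P_\nu$ the ideal $K\oo_X$ is generated by a nonzerodivisor $\tau$, and $a/\tau^{en}$ is integral over $\fb_\nu^n$. Hence $a/\tau^{en}\in\fb_\nu^n$ for each $\nu$, and $a\in I^n$ by (\ref{seq}). Thus $I$ is normal.

The same sequence shows that
$$\ell(A/I^n)=\ell(A/K^{en})+\sum_\nu\rho_\nu\,\ell(\oo_{X,P_\nu}/\fb_\nu^n).$$
For large $M$, the first term on the right equals $P_K(en)$ for all $n\geq1$. The formula for the tail now follows from (\ref{defect}).
\end{proof}

For $\m$-primary ideals, colength and integral closure are compatible with completion. So we may assume that the ring $R$ of Theorem \ref{main} is complete, reduced and equidimensional. Put $r=d-3$.

\begin{lem}\label{cut}
There is a part $z_1,\ldots,z_r$ of a system of parameters of $R$ with the following property. For every non-maximal prime $\p$ containing $\q:=(z_1,\ldots,z_r)$, the sequence $z_1,\ldots,z_r$ is $R_\p$-regular and $R_\p/\q R_\p$ is reduced.
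\end{lem}

\begin{proof}
Suppose $j<r$, and that $C=R/(z_1,\ldots,z_j)$ is equidimensional of dimension $d-j$ and reduced on its punctured spectrum. Since $C$ is excellent, some $c\in C$ outside the minimal primes vanishes on the non-regular locus. A non-maximal prime $\p$ such that $C_\p$ is non-regular of depth one is associated to $C/cC$. Hence there are only finitely many such primes.

Choose $z=z_{j+1}$ by (F4), avoiding these primes and the minimal primes of $C$. Then $z$ is a nonzerodivisor on the punctured spectrum, and $C/zC$ is equidimensional of dimension $d-j-1$. If $\p$ is a non-maximal associated prime of $C/zC$, then $\depth C_\p=1$. By the choice of $z$, the ring $C_\p$ is a discrete valuation ring with uniformizer $z$. Therefore $C/zC$ is reduced on its punctured spectrum, and the induction continues.
\end{proof}

Fix such a sequence. If $R$ is regular, we take a part of a regular system of parameters. Put
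$$\q_i:=\bigcup_{k\geq1}(\q^i:\m^k),\qquad A:=R/\q_1,\qquad G:=\bigoplus_{i\geq0}\q_i/\q_{i+1}.$$
Then $A$ is complete, reduced and equidimensional of dimension three. In particular $H^1_\m(A)$ has finite length. Hence
$$\widetilde A:=H^0(\spec A\setminus\{\m\},\oo)$$
is a reduced finite birational extension of $A$, and $\widetilde A/A$ has finite length.

Let $A[Z]=A[Z_1,\ldots,Z_r]$. The graded homomorphism $A[Z]\to G$ sending $Z_j$ to the class of $z_j$ is an isomorphism on the punctured spectrum, by Lemma \ref{cut}. Neither ring has $\m$-torsion. We thus have inclusions of graded rings
\begin{equation}\label{incl}
A[Z]\subset G\subset\widetilde A[Z],
\end{equation}
and the numbers $\lambda_i:=\ell(G_i/A[Z]_i)$ are finite.

If $R$ is CM, then $R/\q^i$ is CM of dimension three for $i\geq1$. In this case $\q_i=\q^i$ and $\lambda_i=0$ for all $i$.

The next lemma says that the $z_j$ behave like variables with respect to sufficiently deep ideals of $A$.

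\begin{lem}\label{lift}
Let $J,K$ be $\m A$-primary ideals of $A$ such that $JK^M$ is normal for all $M\gg0$. Put $\fa=JK^M$, and let $I\subset R$ be the inverse image of $\fa$. Then, for all $M\gg0$,
$$\ov{I^n}=I^n+\q_n\quad(n\geq1)\qquad\text{and}\qquad \ov h_I(t)=h_\fa(t)+(1-t)^d\sum_{i\geq0}\lambda_it^i.$$
\end{lem}

\begin{proof}
Let $J',K'\subset R$ be the inverse images of $J,K$, and put $L=J'K'^M$. Then $I=L+\q$. We first show that the following two statements hold for $M\gg0$, for all $n\geq1$ simultaneously.
\begin{enumerate}
\item[(I)] $L^n\cap\q_1\subset\q L^{n-1}$.
\item[(II)] If $b\in\widetilde A$, and $cb^k\in\fa^{nk}$ for a nonzerodivisor $c\in A$ and all $k\geq1$, then $b\in\fa^n$.
\end{enumerate}

The ideal $\bigoplus_{a,b}(J'^aK'^b\cap\q_1)$ of $\bigoplus_{a,b}J'^aK'^b$ is finitely generated. So there is $\gamma$ such that
$$J'^aK'^b\cap\q_1\subset J'^{\,a-\gamma}K'^{\,b-\gamma}\q_1\qquad(a,b\geq0),$$
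where a power with non-positive exponent means $R$. For $M\gg0$ we have $K'^{\,M-\gamma}\subset J'^{\gamma}(\q:\q_1)$, since the right side contains a power of $\m$. Then
$$L^n\cap\q_1\subset J'^{\,n-\gamma}K'^{\,M(n-1)}K'^{\,M-\gamma}\q_1\subset J'^{\,n}K'^{\,M(n-1)}\q\subset\q L^{n-1},$$
which is (I).

In (II), the element $b$ is integral over $\m^M\widetilde A$ by (F1). Apply (F2) to the local factors of $\widetilde A$. Since $\widetilde A/A$ has finite length, we get $\ov{\m^M\widetilde A}\subset A$ for $M\gg0$. So $b\in A$, and (F1) gives $b\in\ov{\fa^n}=\fa^n$.

Fix $M$ for which (I) and (II) hold. We claim that
\begin{equation}\label{inter}
I^n\cap\q_i=\sum_{j=i}^n\q^jL^{n-j}\qquad(0\leq i\leq n).
\end{equation}
The inclusion $\supset$ and the case $i=0$ are clear. Assume the claim for some $i<n$, and let $x\in I^n\cap\q_{i+1}$. Write
$$x=\sum_{|\alpha|=i}c_\alpha z^\alpha+y,\qquad c_\alpha\in L^{n-i},\quad y\in\sum_{j=i+1}^n\q^jL^{n-j}.$$
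The class of $x$ in $G_i$ is zero. By (\ref{incl}), each $c_\alpha$ lies in $\q_1$, and hence in $\q L^{n-i-1}$ by (I). This proves (\ref{inter}). It follows that
\begin{equation}\label{initial}
\text{the image of $I^n\cap\q_i$ in $G_i$ is }\fa^{n-i}A[Z]_i\qquad(0\leq i<n).
\end{equation}

Next we show that $\ov{I^n}\cap\q_i$ has the same image. Let $x\in\ov{I^n}\cap\q_i$ have class $\xi\neq0$ in $G_i\subset\widetilde A[Z]$, and let $bZ^\alpha$ be the lexicographically leading term of $\xi$. An equation of integral dependence gives $k_0$ such that $x^k\in I^{n(k-k_0)}$ for all $k$. Choose $c\in I^{nk_0}$ whose image $\bar c\in A$ is a nonzerodivisor. Then
$$cx^k\in I^{nk}\cap\q_{ik}\qquad(k\geq1).$$
The coefficient of $Z^{k\alpha}$ in the class $\bar c\,\xi^k$ of this element is $\bar c\,b^k$. So $\bar c\,b^k\in\fa^{(n-i)k}$ by (\ref{initial}), and $b\in\fa^{n-i}$ by (II). We can therefore remove the leading term of $\xi$ by subtracting from $x$ an element of $I^n\cap\q_i$. After finitely many steps $\xi$ becomes zero, as required.

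Applying this for $i=0,\ldots,n-1$ gives $\ov{I^n}\subset I^n+\q_n$. Conversely, $\q_n\subset\ov{\q^n}\subset\ov{I^n}$ by (F3). This proves the first assertion.

Finally, filter $R/\ov{I^n}$ by the images of the $\q_i$. We get
$$\ell(R/\ov{I^n})=\sum_{i=0}^{n-1}\ell\bigl(G_i/\fa^{n-i}A[Z]_i\bigr)=\sum_{|\alpha|<n}\ell(A/\fa^{n-|\alpha|})+\sum_{i=0}^{n-1}\lambda_i.$$
In terms of generating functions,
$$\frac{\ov h_I(t)}{(1-t)^{d+1}}=\frac1{(1-t)^r}\cdot\frac{h_\fa(t)}{(1-t)^4}+\frac1{1-t}\sum_{i\geq0}\lambda_it^i.$$
Since $r+4=d+1$, this is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F2), the ring $A$ has a normal $\m A$-primary ideal $K$. If $R$ is regular, we take $K=\m A$. Let $X=\proj\R(K)$.

We first find a regular closed point of $X$. Let $\eta$ be a generic point of the exceptional divisor, and let $\tau$ generate $K\oo_{X,\eta}$. Since the powers of $K$ are integrally closed, so is $(\tau)$, as one sees by clearing denominators in an equation of integral dependence. The ring $\oo_{X,\eta}$ has dimension one, so its maximal ideal is $\m_\eta=(\tau):y$ for some $y\notin(\tau)$. If $(y/\tau)\m_\eta\subset\m_\eta$, then $y$ would be integral over $(\tau)$. Hence $\m_\eta$ is invertible, and $X$ is regular at $\eta$.

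The regular locus of the excellent scheme $X$ is open, so it contains a closed point $P$ of the closure of $\eta$. The dimension formula gives $\dim\oo_{X,P}=3$. Put $\rho=[\kappa(P):R/\m]$. This is $1$ if $R/\m$ is algebraically closed. If $R$ is regular, we choose for $P$ a rational point of the exceptional $\PP^2$, and again $\rho=1$.

Now let $Q\in\ZZ[t]$. By Proposition \ref{three}, it is the tail of a normal ideal of $\oo_{X,P}$. Lemma \ref{down} gives $J$ such that $JK^M$ is normal with tail $\rho Q$ for all $M\gg0$. Let $I$ be the ideal of Lemma \ref{lift}. That lemma shows that $(1-t)^d\sum_i\lambda_it^i$ is a polynomial, and this polynomial does not depend on $Q$. If $B$ is its quotient on division by $(t-1)^4$, then $\ov Q_I=B+\rho Q$.

If $R$ is CM, then all $\lambda_i$ vanish and $\q_n=\q^n\subset I^n$. So $B=0$ and $I$ is normal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{signs}]
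Write $B=\sum_{i\geq4}b_i(t-1)^{i-4}$, and take $Q=\sum_{i=4}^da_i(t-1)^{i-4}$ with arbitrary integers $a_i$. The ideal of Theorem \ref{main} has $\ov e_i(I)=b_i+\rho a_i$ for $4\leq i\leq d$. All the assertions follow.
\end{proof}

Over other residue fields, congruence conditions do occur.

\begin{ex}\label{parity}
Let $S=\CC[[x_1,\ldots,x_d]]$ with maximal ideal $\n$, where $d\geq4$. The subring $R=\RR+\n$ is a complete local domain, and $S$ is finite over it. For an ideal $I\subset R$ primary to the maximal ideal, we have $\ov{I^n}=\ov{I^nS}$. Hence $\ell_R(R/\ov{I^n})=2\ell_S(S/\ov{I^nS})-1$, that is,
$$\ov h_I(t)=2\,\ov h_{IS}(t)-(1-t)^d.$$
Thus $\ov e_d(I)$ is always odd, and every other $\ov e_i(I)$ is always even.
\end{ex}

\section{Realization of tails in dimension three}

Cutkosky \cite[Section 3]{cut} obtained a normal blowup of a regular threefold with $H^2(\oo)\neq0$ from twelve points on a cubic curve in the exceptional plane. Huckaba and Huneke \cite[Theorem 3.11]{hh} gave an explicit normal ideal with this property, of the shape $f\n+(g)+\n^5$ with $f$ a cubic and $g$ a quartic. We use ideals of a similar shape to produce tails of every degree with leading coefficient $-1$, and then with leading coefficient $+1$.

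Throughout, $(S,\n)$ is a regular local ring of dimension three with residue field $k$, and $\n=(x,y,z)$. We write $T=\gr_\n S=k[X,Y,Z]$, and $a^*\in T$ for the initial form of $a\in S$.

\begin{lem}\label{normal}
Let $f_1,\ldots,f_m\in\n$, with $m\in\{1,2\}$, have orders $d_1,\ldots,d_m$. Assume that $f_1^*,\ldots,f_m^*$ is a regular sequence generating a radical ideal $\fa\subset T$. For integers $s\geq\max d_i$ and $e\geq1$, put
$$I=\sum_{i=1}^mf_i\,\n^{s-d_i}+\n^{s+e}.$$
Then $I$ is normal, and for $n\geq1$,
$$\ell(S/I^n)=\binom{ns+2}{3}+\sum_{u=ns}^{n(s+e)-1}\dim_k(T/\fa^{c(u)})_u,\qquad c(u):=\left\lceil\frac{n(s+e)-u}{e}\right\rceil.$$
\end{lem}

\begin{proof}
We have $\n^{n(s+e)}\subset I^n\subset\ov{I^n}\subset\n^{ns}$. Let $ns\leq u<n(s+e)$, and put $c=c(u)$, so that $1\leq c\leq n$. It is enough to show that the initial ideals of $I^n$ and $\ov{I^n}$ both equal $\fa^c$ in degree $u$.

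An element of $(\fa^c)_u$ lifts to an element of
$$\Bigl(\sum_if_i\,\n^{s-d_i}\Bigr)^c\,\n^{u-cs}.$$
This ideal lies in $I^n$, because $u-cs\geq(n-c)(s+e)$.

Conversely, let $a\in\ov{I^n}$ have order $u$. Regard a minimal prime $\p$ of $\fa$ as a point of the exceptional divisor $\proj T$ of the blowup of $\n$, and let $\oo$ be the local ring of the blowup at this point. Choose $\tau\in\{x,y,z\}$ with $\tau^*\notin\p$. Since $\fa$ is radical, the elements $\tau$ and $f_i/\tau^{d_i}$ form a regular system of parameters of $\oo$. Let $v$ be the monomial valuation with
$$v(\tau)=1,\qquad v(f_i/\tau^{d_i})=e.$$
Then $v(I)\geq s+e$, and so $v(a/\tau^u)\geq n(s+e)-u$. It follows that the image of $a/\tau^u$ in $\oo/\tau\oo$ lies in the $c$-th power of the maximal ideal. In other words, $a^*\in\fa^cT_\p$. This holds for every minimal prime $\p$ of $\fa$. Powers of a complete intersection ideal have no embedded primes, so $a^*\in\fa^c$.
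\end{proof}

Over any field there are monic separable polynomials of every positive degree. So the choices in the next two lemmas are possible for every $k$.

\begin{lem}\label{minus}
For every $j\geq0$ there is a polynomial $Q_j^-\in\ZZ[t]$ of degree $j$ and leading coefficient $-1$, independent of $S$, which is the tail of a normal $\n$-primary ideal of $S$.
\end{lem}

\begin{proof}
Put $D=j+4$. Let $F(X,Z)$ and $G(Y,Z)$ be the homogenizations of monic separable polynomials of degrees $D$ and $D+1$. They define a reduced complete intersection of dimension zero in $\PP^2_k$, so $\fa=(F,G)$ is radical. Choose $f,g\in S$ with initial forms $F,G$. Lemma \ref{normal}, with $s=D+2$ and $e=1$, shows that
$$I=f\,\n^2+g\,\n+\n^{D+3}$$
is normal, and that
$$\ell(S/I^n)=\binom{n(D+2)+2}{3}+\sum_{c=1}^n\dim_k(T/\fa^c)_{n(D+3)-c}.$$

Put $H(a)=\dim_k(T/\fa)_a$. Its generating function is
$$\frac{(1+t+\cdots+t^{D-1})(1+t+\cdots+t^D)}{1-t}.$$
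Therefore
\begin{equation}\label{points}
H(a)=D(D+1)\quad(a\geq2D-1),\qquad H(2D-2)=D(D+1)-1.
\end{equation}
Each $\fa^i/\fa^{i+1}$ is free over $T/\fa$ on the monomials $F^\alpha G^\beta$ with $\alpha+\beta=i$. Hence
\begin{equation}\label{sum}
\ell(S/I^n)=\binom{n(D+2)+2}{3}+\sum_{c=1}^n\ \sum_{\alpha+\beta<c}H(a_{c,\alpha,\beta}),
\end{equation}
where $\alpha,\beta\geq0$ and
\begin{align*}
a_{c,\alpha,\beta}&=n(D+3)-c-D\alpha-(D+1)\beta\\
&=(n+D+1)+(n-c)(D+2)+(c-1-\alpha-\beta)(D+1)+\alpha.
\end{align*}
The double sum has $\binom{n+2}{3}$ terms. The second expression shows that $a_{c,\alpha,\beta}\geq n+D+1$, with equality exactly for $(c,\alpha,\beta)=(n,0,n-1)$.

If $n\geq D-2$, every term of the double sum equals $D(D+1)$ by (\ref{points}). For these $n$, the length $\ell(S/I^n)$ is therefore given by the polynomial
\begin{equation}\label{poly}
P_I(n)=\binom{n(D+2)+2}{3}+D(D+1)\binom{n+2}{3}.
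\end{equation}
If $n=D-3$, exactly one term equals $D(D+1)-1$ and the others equal $D(D+1)$. So $\ell(S/I^{D-3})=P_I(D-3)-1$. By (\ref{defect}), the tail of $I$ has degree $D-4=j$ and leading coefficient $-1$. By (\ref{sum}), it depends only on $D$.
\end{proof}

For the opposite sign we produce a hypersurface singularity on a blowup of $S$, and apply Lemma \ref{down} to its maximal ideal.

\begin{lem}\label{plus}
For every $j\geq0$ there is a monic polynomial $Q_j^+\in\ZZ[t]$ of degree $j$, independent of $S$, which is the tail of a normal $\n$-primary ideal of $S$.
\end{lem}

\begin{proof}
Put $D=j+5$. Choose a binary form $\Phi$ of degree $D$ with coefficients in $S$ whose reduction $\ov\Phi$ over $k$ is nonzero and squarefree. By Lemma \ref{normal}, with $s=e=D$, the ideal
$$K=(\Phi(y,z))+\n^{2D}$$
is normal. Put $y_1=y/x$ and $z_1=z/x$. The chart of $\proj\R(K)$ belonging to $x^{2D}$ has coordinate ring
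$$S[K/x^{2D}]=S[y_1,z_1]\bigl[\Phi(y_1,z_1)/x^D\bigr].$$

Let $S_1=S[y_1,z_1]_{(x,y_1,z_1)}$. This is a regular local ring of dimension three with residue field $k$, in which $x^D,\Phi(y_1,z_1)$ is a regular sequence. Hence
$$S_1\bigl[\Phi(y_1,z_1)/x^D\bigr]\simeq S_1[W]/\bigl(x^DW-\Phi(y_1,z_1)\bigr).$$
The ideal $(x,y_1,z_1,W)$ defines a closed point $P$ of $\proj\R(K)$ with residue field $k$ and with a three-dimensional local ring. Let $\fb$ be the maximal ideal of this local ring. Since $x^DW$ has order $D+1$, the associated graded ring of $\fb$ is
$$k[X,Y,Z,W]/(\ov\Phi(Y,Z)).$$
This ring is reduced, so $\fb$ is normal (see, for example, \cite[Section 3]{mmv}). Moreover,
$$h_\fb(t)=1+t+\cdots+t^{D-1}.$$
Its quotient $Q_\fb$ on division by $(t-1)^4$ is monic of degree $D-5=j$. By Lemma \ref{down}, it is the tail of a normal ideal of $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
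Let $\Sigma\subset\ZZ[t]$ be the set of polynomials which occur as the tail of a normal ideal in \emph{every} regular local ring of dimension three. The maximal ideal has tail $0$, so $0\in\Sigma$.

The set $\Sigma$ is closed under addition. Indeed, the blowup of $\n$ has two distinct $k$-rational closed points, and its local rings there are regular of dimension three. Given two elements of $\Sigma$, realize one at each point and apply Lemma \ref{down} with $K=\n$.

By Lemmas \ref{minus} and \ref{plus}, all $Q_j^\pm$ lie in $\Sigma$. Let $Q\neq0$ have degree $j$ and leading coefficient $a$, and let $\epsilon$ be the sign of $a$. Then $Q-|a|\,Q_j^\epsilon$ is zero or has degree less than $j$. By induction on the degree, $Q\in\Sigma$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Example \ref{small}]
Let $I_0\subset\CC[x,y,z]$ be the ideal obtained from $I$ by omitting $w$. It is primary to $(x,y,z)$, and its localization is the ideal of Lemma \ref{minus} with $D=4$. So $I_0$ is normal with tail $-1$, and (\ref{poly}) reads
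$$P_{I_0}(n)=\binom{6n+2}{3}+20\binom{n+2}{3}=236\binom{n+2}{3}-180\binom{n+1}{2}+20n.$$
Adjoining a new variable to a normal ideal of a polynomial ring gives a normal ideal \cite[Lemma 3.3(ii)]{iy}, so $I=(I_0,w)$ is normal. Finally,
$$\ell(R/I^n)=\sum_{i=1}^n\ell(\CC[x,y,z]/I_0^i).$$
Therefore
$$h_I(t)=h_{I_0}(t)=236+180(t-1)+20(t-1)^2-(t-1)^4,$$
which gives the stated coefficients.
\end{proof}

\begin{rem}
The value $e_4=-1$ can be checked by hand. The sextics in $(x^4-z^4,\,y^5-z^5)$ span a space of dimension $6+3=9$. So $I_0$ has colength $\binom93-9=75$, whereas $P_{I_0}(1)=76$.
\end{rem}

\end{document}
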